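\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{uremark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
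\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Smoothing Unions of Translation Scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An elliptic normal curve $E\subset\PP^{n-1}$, $n\ge5$, lies on a
one-parameter family of translation scrolls $S(E,P)$, swept out by the lines
through $x$ and $x+P$. The three scrolls for which $P$ has order $2$ are
smooth of degree $n$. Ciliberto and Hulek \cite{CH} proved that the union of
two of them is a smooth point of the Hilbert scheme, and that it is smoothable
in $\PP^{n-1}$ exactly when $n$ is even. The case $n=5$ goes back to
\cite[appendix]{ADHPR}. It is also known that a general translation scroll
\cite[\S3]{GP} and a double quintic scroll \cite{HVdV} are limits of abelian
surfaces. All these surfaces have degree $2n$.

We decide the smoothing problem for every union of translation scrolls of $E$,
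with arbitrary multiplicities and for all $n\ge5$. Such a union $Z$ is given
by a symmetric divisor $\Sigma$ on $E$, and it has degree $rn$, where
$r=\deg\Sigma$. For $r=2$ it is smoothable if and only if the sum of $\Sigma$
is an $n$-torsion point. For $r\ge3$ it is smoothable if and only if
\[
r\le n-3\quad\text{and}\quad
\Sigma\text{ consists of distinct $n$-torsion points.}
\]
When these conditions hold we construct a smoothing in $\PP^{n-1}$. When they
fail, $Z$ has no projective smoothing at all. For reduced unions we prove the
corresponding result for every abelian variety with a $3$-very ample line
bundle, the bound on $r$ being replaced by transversality of the branches
(Theorem~\ref{main}). We also compute the complete local ring of the Hilbert
scheme at every reduced transversal union (Theorem~\ref{hilb}). The theorems
of \cite{CH} are the case of an elliptic curve and two points of order $2$.

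\section{Translation scrolls}

We work over $\CC$. A {\em smoothing} of a projective scheme $Z$ is a flat
projective morphism $\cZ\to T$ to a smooth pointed curve $(T,0)$ whose fibre
over $0$ is $Z$ and whose other fibres are smooth. We write $t$ for a local
parameter at $0$.

Let $A\subset\PP^{n-1}$ be an abelian variety of dimension $g$, embedded by
the complete linear system of a $3$-very ample line bundle $L$. This means
that subschemes of length $4$ impose independent conditions on $|L|$. For
$g=1$ it says that $n\ge5$. Put
\[
\varphi_L(P)=t_P^*L\otimes L^{-1},\qquad N_P=\varphi_L(P)^{-1},\qquad
K(L)=\ker\varphi_L .
\]
For $g=1$ the group $K(L)$ consists of the $n$-torsion points. We fix a finite
subscheme $\Sigma=-\Sigma$ of $A$ of length $r\ge2$, in one of two overlapping
situations:
\begin{enumerate}
\item[(a)] $\Sigma$ is reduced and $0\notin\Sigma$;
\item[(b)] $A=E$ is an elliptic curve and the multiplicity of $0$ in the
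divisor $\Sigma$ is even (possibly zero).
\end{enumerate}

Let $D=A\times\Sigma$, with projection $p:D\to A$. The rule
$(x,s)\mapsto\{x,x+s\}$ defines a flat double cover $q:D\to\Gamma$ of a closed
subscheme $\Gamma$ of the Hilbert square $A^{[2]}$. Let
\[
\rho:X=\PP(q_*p^*L)\to\Gamma
\]
be the restriction of the family $W\to A^{[2]}$ of secant lines. It contains
$D$ as a Cartier divisor of degree $2$ on the rulings. The natural map
$\beta:X\to\PP^{n-1}$ restricts to $p$ on $D$ and embeds $X\setminus D$ in
$\PP^{n-1}\setminus A$, see \cite[\S1]{U}. In particular it is finite. We
define $Z=Z_\Sigma$ as the scheme-theoretic image of $\beta$.

In case (a), $X$ is smooth and $Z$ is the reduced union of the lines through
$x$ and $x+P$, for $x\in A$ and $P\in\Sigma$. In case (b), $X$ is a divisor in
the smooth threefold $W$, and $Z$ is an arbitrary sum of scrolls $S(E,P)$,
regarded as a divisor on the secant variety of $E$. The tangent scroll
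$S(E,0)$ is allowed. A summand $S(E,P)$ contributes $[P]$ to $\Sigma$ if $P$
has order $2$, and $[P]+[-P]$ otherwise. The omitted value $r=1$ gives a
single smooth scroll.

We write $L_x$ and $L_{x+s}$ for the pull-backs of $L$ under the indicated
maps. In case (b) consider the double cover $q:E\times E\to S^2E$, ramified
along $\Delta=\{s=0\}$. We have $q^*\omega_{S^2E}=\cO(-\Delta)$ and
$q^*\det(q_*L_x)=L_x\otimes L_{x+s}(-\Delta)$. By adjunction the conormal
bundle of $E\times E$ in $W$ is
\[
M=L_{x+s}\otimes L_x^{-1}(-2\Delta).
\]
In case (a) the same computation applies without $\Delta$. As line bundles on
$\Sigma$ are trivial, in both cases
\begin{equation}\label{conormal}
\cO_D(-D)\cong L_{x+s}\otimes L_x^{-1}.
\end{equation}

Let $\fa=\beta_*\cO_X(-D)$, and let $\cO'\subset\beta_*\cO_X$ be the algebra
of functions whose restriction to $D$ comes from $A$. There are exact
sequences
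\begin{equation}\label{pinch}
0\to\fa\to\cO'\to\cO_A\to0,\qquad
0\to\cO'\to\beta_*\cO_X\to\cO_A^{\,r-1}\to0 .
\end{equation}
By the second one $\cO'$ is Cohen--Macaulay. Since $\cO_X(-D)$ has degree $-2$
on the rulings, the first one gives
\begin{equation}\label{coh}
h^0(\cO')=1,\qquad H^i(\cO'(1))=H^i(A,L)\ \text{ for all }i.
\end{equation}
Clearly $\cO_Z\subset\cO'$. In particular the fibres of any smoothing of $Z$
are connected. The sheaf
\[
\cQ=\cO'/\cO_Z
\]
is supported on $A$. We call $Z$ {\em transversal} if the map
\begin{equation}\label{restr}
H^0(L\otimes\fm_x^2)\to H^0(L\otimes\fm_x^2\otimes\cO_{x+\Sigma})
\end{equation}
is surjective for every $x\in A$. In case (a) this means that the embedded
tangent space of $A$ at $x$ and the $r$ points $x+P$ span a $\PP^{g+r}$. It
holds whenever $L$ is $(r+1)$-very ample, and hence always for $r=2$.

Fix any ample line bundle $H$ on $Z$. For a coherent sheaf $\cF$ on $Z$ with
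support in $A$, let $\deg\cF$ be $(g-1)!$ times the coefficient of $k^{g-1}$
in $\chi(\cF\otimes H^k)$. This is additive in exact sequences. For an
$\cO_A$-module it equals $c_1(\cF).H^{g-1}$, by Riemann--Roch.

\begin{proposition}\label{defect}
\begin{enumerate}
\item[{\rm(i)}] $Z$ is transversal if and only if $\cQ=0$.
\item[{\rm(ii)}] $\deg\cQ\ge0$. If equality holds, the support of $\cQ$ has
codimension at least $2$ in $A$.
\item[{\rm(iii)}] For $g=1$, $Z$ is transversal if and only if $r\le n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\cQ=\fa/I_A$, where $I_A\subset\cO_Z$ is the ideal of $A$. The
conductor of $\cO_Z\subset\beta_*\cO_X$ contains a power of $\fa$, so the
images of the $\fa^k$ form a finite filtration of $\cQ$. Its graded pieces
$\cQ_k$, $k\ge1$, are quotients of $\fa^k/\fa^{k+1}=p_*\cO_D(-kD)$. The first
is the cokernel of
\[
N^*_{A/\PP^{n-1}}\to p_*\cO_D(-D),
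\]
and the fibre of this map at $x$ is \eqref{restr} twisted by $L^{-1}|_x$.
Where $\cQ_1$ vanishes we have $\fa=I_A+\fa^2$, hence $\fa=I_A+\fa^k$ for all
$k$. So $\cQ$ and $\cQ_1$ have the same support, which proves (i).

By \eqref{conormal}, $\fa^k/\fa^{k+1}$ is an iterated extension of the
numerically trivial line bundles $N_P^{-k}$. Its quotients therefore have
non-negative degree, and $\deg\cQ\ge\deg\cQ_1\ge0$.

Consider case (b). Here $N^*_{E/\PP^{n-1}}=p_*M$ (cf.\ \cite[\S2]{U}) and
$R^1p_*M=0$. Thus $\cQ_1=R^1p_*M'$ with $M'=M(-E\times\Sigma)$. The bundle
$M'$ has degree $n-2-r$ on the fibres of $p$, so $\cQ_1=0$ for $r\le n-3$. The
fibres of $x$, $s$ and $x+s$ have square $0$ and meet pairwise in one point.
Hence
\[
\chi(M')=\tfrac12(M')^2=-n^2 .
\]
For $r\ge n-2$ we have $p_*M'=0$, since otherwise $M'$ would be trivial on the
fibres and would have square $0$. So in this range $\deg\cQ_1=n^2$. This
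proves (iii), and (ii) in case (b).

Now consider case (a), and suppose that $\deg\cQ_1=0$. Choose $J\subset\Sigma$
such that $\bigoplus_{P\in J}N_P^{-1}\to\cQ_1$ is generically an isomorphism.
This map is injective, and its cokernel is a torsion sheaf of degree $0$. So
it is an isomorphism outside codimension $2$, and we must show that $J$ is
empty.

Suppose that $P_0\in J$. The projection to $N_{P_0}^{-1}$ extends over
codimension $2$ to a map $\bigoplus_{P\in\Sigma}N_P^{-1}\to N_{P_0}^{-1}$
which kills the image of $N^*_{A/\PP^{n-1}}$. With $L'=t_{P_0}^*L$ we obtain
maps $c_P:t_P^*L\to L'$, where $c_{P_0}=1$, such that
\[
H^0(L)\otimes\cO_A\to L',\qquad h\mapsto\sum_{P\in\Sigma}c_P(t_P^*h)
\]
factors through the jet bundle $J^1L$. Consider the exact sequence
\[
0\to\Hom(L,L')\to\Hom(J^1L,L')\to H^0(T_A\otimes L^{-1}\otimes L')\to
H^1(L^{-1}\otimes L').
\]
If $L'\not\cong L$ its third group vanishes. If $L'\cong L$ its last map is
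cup product with $c_1(L)$, which is injective. So our map factors through $L$.
For a suitable $c_0:L\to L'$ we get
\[
\sum_{P\in\Sigma\cup\{0\}}c_P(t_P^*h)=0\quad\text{for all }h\in H^0(L).
\]
Each non-zero $c_P$ is an isomorphism. After applying $t_{-P_0}^*$, this is a
non-trivial linear relation in $\operatorname{End}H^0(L)$ among elements of
the theta group which lie over distinct points of $K(L)$. But the commutator
pairing is non-degenerate, so these elements are eigenvectors for conjugation
by the theta group with distinct characters. This is a contradiction.
\end{proof}

In the transversal case (a) we shall use the following chart. Write
$\Sigma=\{P_1,\dots,P_r\}$ and $N_i=N_{P_i}$. Let $U_i$ be the total space of
$N_i$, with fibre coordinate $u_i$, and let
\[
U=U_1\cup\dots\cup U_r=\{u_iu_j=0\text{ for }i\ne j\}\subset
N_1\oplus\dots\oplus N_r .
\]
A point $u$ of $U_i$ over $x$ is a linear map $L|_{x+P_i}\to L|_x$. It
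determines the point $h\mapsto h(x)+u\,h(x+P_i)$ of $\PP^{n-1}$. The resulting
map $\coprod U_i\to X$ is \'etale and is an isomorphism over $D$. As
$\cO_Z=\cO'$, it induces an \'etale surjection
\[
\eta:U\to Z
\]
which is an isomorphism over $A$. Over $Z\setminus A$ it is the quotient by
the involution
\begin{equation}\label{iota}
\iota(x,u_i)=(x+P_i,u_i^{-1})
\end{equation}
of $U\setminus A$, which maps the branch of $P_i$ to that of $-P_i$.

\section{Obstructions for reduced unions}

In this section we are in case (a). The total space of a smoothing of $Z$ is
then normal, and it is smooth over $T$ outside $A$.

We use the following case of the vanishing theorem of Ambro and Fujino
(\cite[Theorem 3.2]{Am}, \cite[Theorem 3.7]{Fu}). Let $(F,B)$ be a projective
simple normal crossing pair with $B$ reduced, and let $f:F\to V$ be a morphism
to a projective variety. Then $H^i(f_*\omega_F(B)\otimes H_V)=0$ for all $i>0$
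and every ample line bundle $H_V$ on $V$. Combining a vanishing theorem with
the multiplication maps of $A$, as we do below, is a standard way of proving
semipositivity. The last step of the proof is a Lefschetz type argument as in
\cite{SGA2} and \cite{Ko}.

\begin{proposition}\label{transv}
If $Z$ has a smoothing, then $Z$ is transversal.
\end{proposition}

\begin{proof}
Let $H$ be relatively ample on the smoothing $\cZ$. Take a log resolution of
$(\cZ,Z)$ which is an isomorphism outside $A$ and separates the components of
$Z$. Then apply semistable reduction \cite{KKMS}, whose toroidal modifications
leave the smooth locus of the morphism untouched. After a base change we
obtain a projective resolution $\pi:\cY\to\cZ$, an isomorphism outside $A$,
with reduced simple normal crossing central fibre
\[
Y_0=X^\#\cup F .
\]
Here $X^\#$ is smooth and maps birationally onto $X$, and $\pi$ induces a
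morphism $f:F\to A$. Put $B=X^\#\cap F$ and $\cP=f_*\omega_F(B)$.

By Grauert--Riemenschneider vanishing, the first two terms of
\[
0\to\omega_{X^\#}\to\omega_{Y_0}\to\omega_F(B)\to0
\]
have no higher direct images under $\pi$. Hence neither has the third. By
flatness $\chi(Y_0,H^k)=\chi(Z,H^k)$, and also $\chi(X^\#,H^k)=\chi(X,H^k)$.
Serre duality now gives
\[
\chi(\cP\otimes H^k)=(-1)^g\chi\bigl((\beta_*\cO_X/\cO_Z)\otimes H^{-k}\bigr).
\]
In view of \eqref{pinch} this implies $\deg\cP=-\deg\cQ$.

Apply the vanishing theorem to the pull-back of $(F,B)$ under multiplication
by $m$ on $A$. It shows that $[m]^*\cP\otimes L^{g+1}$ is $0$-regular with
respect to $L$, and so globally generated. Therefore
\[
m^2\deg\cP+(g+1)\operatorname{rank}(\cP)\,L.H^{g-1}\ge0
\]
for all $m\ge1$. It follows that $\deg\cP\ge0$. By Proposition~\ref{defect}
the support of $\cQ$ has codimension at least $2$ in $A$.

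Suppose that this support is not empty, and let $b$ be one of its generic
points. Then $\dim\cO_{Z,b}\ge3$. Since $\cO'$ is Cohen--Macaulay, the local
cohomology at $b$ satisfies $H^1_b(\cO_Z)=\cQ_b\neq0$ and $H^2_b(\cO_Z)=0$.
The ring $\cO_{\cZ,b}$ is normal of dimension at least $4$. So
$H^1_b(\cO_\cZ)=0$, and $H^2_b(\cO_\cZ)$ is finitely generated by
Grothendieck's finiteness theorem \cite[VIII]{SGA2}. The exact sequence
\[
0\to\cQ_b\to H^2_b(\cO_\cZ)\stackrel{t}{\to}H^2_b(\cO_\cZ)\to0
\]
contradicts Nakayama's lemma.
\end{proof}

For $r=2$ the next condition is Friedman's $d$-semistability \cite{Fr}. For
$r\ge3$ each branch gives a condition of its own.

\begin{proposition}\label{torsion}
Suppose that $Z$ has a smoothing. If $r=2$, then $P_1+P_2\in K(L)$. If
$r\ge3$, then $\Sigma\subset K(L)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{transv} we may use the chart $U$. Let $I$ and $J$ be the
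ideals of $U'=U_2\cup\dots\cup U_r$ and of $U_1$ in $U$. Then
$I\cong N_1^{-1}\otimes\cO_U/J$. Hence $\sHom(I,\cO_{U'})=0$ and
\[
\sExt^1_U(I,\cO_{U'})=N_1\otimes\bigl(\sHom(J,\cO_{U'})/\cO_{U'}\bigr).
\]
For $r=2$ the quotient on the right is $N_2$. For $r\ge3$, the image of $u_j$
under a homomorphism $J\to\cO_{U'}$ is killed by all $u_l$ with $l\neq j$, so
it is a multiple of $u_j$. Thus
$\sHom(J,\cO_{U'})=\bigoplus_{j\ge2}\cO_{U_j}$, and the quotient is
$\cO_A^{\,r-2}$. We obtain
\[
\Ext^1_U(I,\cO_{U'})=
\begin{cases}H^0(N_1\otimes N_2)&\text{if }r=2,\\
H^0(N_1)^{\oplus(r-2)}&\text{if }r\ge3.\end{cases}
\]
If the assertion fails, we can number the points so that this group vanishes.

A smoothing $\cZ$ induces compatible deformations of the \'etale chart $U$
over the rings $\CC[t]/t^{k+1}$. The group just computed contains the
obstructions to lifting $U'$ to flat subschemes of these deformations. So $U'$
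lifts to all orders. For $x\in A$ we get in the limit a quotient of
$\widehat\cO_{\cZ,x}$ which is flat over $\CC[[t]]$ and reduces to
$\widehat\cO_{U',x}$. It is a proper quotient of the same dimension $g+2$.
This is impossible, because $\cZ$ is normal and so $\widehat\cO_{\cZ,x}$ is a
domain.
\end{proof}

\section{Obstructions for multiple scrolls}

In this section we are in case (b), with $r\ge3$. We suppose that $\cZ$ is a
smoothing of $Z$ and denote its geometric generic fibre by $Y$.

\begin{lemma}\label{ruled}
The surface $Y$ is not ruled.
\end{lemma}

\begin{proof}
We first show that, for every ruling $\ell$, the sheaf $\omega_Z|_\ell$ is
generically generated by its global sections. Put
$\omega'=\sHom(\cO',\omega_Z)$. This is a subsheaf both of $\omega_Z$ and of
$\sHom(\fa,\omega_Z)=\beta_*\omega_X(D)$, and the three sheaves agree outside
$E$. Dualize the first sequence in \eqref{pinch}, together with its inclusion
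in $0\to\fa\to\beta_*\cO_X\to p_*\cO_D\to0$. This shows that $\omega'$ is the
kernel of
\[
\beta_*\omega_X(D)\to p_*\omega_D=\omega_E\otimes H^0(\cO_\Sigma)^*\to\omega_E,
\]
where the first map is the surjective residue map and the second is evaluation
at $1$.

A functional on $H^0(\cO_\Sigma)$ generates $\omega_\Sigma$ at $s$ if it is
non-zero on the socle of $\cO_{\Sigma,s}$. Since $r>1$, there is such a
functional which vanishes on $1$. It follows that
$\omega'|_\ell\to\omega_X(D)|_\ell\cong\cO_\ell$ is surjective. So
$\omega'|_\ell$ is the direct sum of $\cO_\ell$ and a torsion sheaf. As
$\omega'|_\ell\to\omega_Z|_\ell$ is generically an isomorphism, the claim
follows.

Now let $h:C\to Z$ be a morphism from a connected nodal curve of arithmetic
genus $0$. The components of $\Gamma_{\rm red}$ are elliptic curves, so every
component $C_1$ of $C$ is contracted or mapped onto a ruling. In both cases
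$H^1(h^*\omega_Z|_{C_1}(-1))=0$. If $C_1$ is an end component and $C_2$ is the
rest of $C$, there is an exact sequence
\[
h^*\omega_Z|_{C_1}(-1)\to h^*\omega_Z\to h^*\omega_Z|_{C_2}\to0 .
\]
On a curve $H^1$ is right exact, so induction on the number of components
gives
\begin{equation}\label{tree}
H^1(C,h^*\omega_Z)=0 .
\end{equation}

The surface $Z$ has no embedded points. It is therefore Cohen--Macaulay
outside a finite subset of $E$. Choose $x\in E$ whose coset under the
countable group generated by the points of $\Sigma$ avoids this subset. Let
$z\notin E$ be a point on a ruling through $x$. Distinct rulings meet only on
$E$, so every connected finite union of rulings which contains $z$ lies in the
Cohen--Macaulay locus.

Suppose that $Y$ is ruled. Then through each point of a dense open subset of
$Y$ there is a rational curve on which $K_Y$ has degree at most $-2$. After a
base change, $\cZ$ has a section through $z$ whose generic point lies in this
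subset. Stable reduction gives a family $\cC$ of nodal curves of genus $0$
over a discrete valuation ring, and a map $h:\cC\to\cZ$, such that the generic
fibre parametrizes such a rational curve and the image of the special fibre
contains $z$. Along $h(\cC)$ the morphism $\cZ\to T$ is Cohen--Macaulay, so
$\omega_{\cZ/T}$ commutes with base change there. By \eqref{tree}, right
exactness of $H^1$ and Nakayama's lemma, $H^1(\cC,h^*\omega_{\cZ/T})=0$. This
is absurd, since on the generic fibre $\PP^1$ this sheaf is a line bundle of
degree at most $-2$.
\end{proof}

An algebraic group is {\em anti-affine} if all its regular functions are
constant. By Rosenlicht's theorem (see \cite{Br}), a connected algebraic group
$G$ has a largest anti-affine subgroup $G_{\rm ant}$, which is normal with
affine quotient. A surjection $G\to G'$ maps $G_{\rm ant}$ onto
$G'_{\rm ant}$, because the image is anti-affine and has affine quotient.

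\begin{lemma}\label{fields}
If $G\subset\Aut(Z)$ is an anti-affine subgroup, then $h^0(T_Y)\ge\dim G$.
\end{lemma}

\begin{proof}
Regard $\cZ$ as a scheme over $\CC[[t]]$, and let $Z_k$ be its reduction
modulo $t^{k+1}$. The automorphisms of the projective $\CC$-scheme $Z_k$ which
fix the function $t$ form a group scheme $\Aut_k$. It is locally of finite
type with countably many components, and its Lie algebra consists of the
$\CC[t]$-linear derivations of $\cO_{Z_k}$. Put $G_k=(\Aut_k^0)_{\rm ant}$.

The liftings of $Z_k$ to $\CC[t]/t^{k+2}$ form a torsor under the vector space
$T^1$ of first order deformations of $Z$. For $\gamma\in\Aut_k$ let
$o(\gamma)\in T^1$ be the difference between $Z_{k+1}$ and its twist by
$\gamma$. It vanishes if and only if $\gamma$ lifts to $Z_{k+1}$. For a point
of $\Aut_k$ with values in a $\CC$-algebra $R$, the same construction gives an
element of $T^1\otimes R$, compatibly with base change. So $o$ is a morphism
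to an affine space. It is constant on $G_k$, and hence zero there.

Thus $G_k$ lies in the image of $\Aut_{k+1}$. By countability of the set of
components it lies in the image of $\Aut^0_{k+1}$. Consequently
$G_{k+1}\to G_k$ is surjective, and so is the induced map of Lie algebras.
Every element of $\Lie G\subset\Lie G_0$ therefore lifts to a compatible
system of derivations. By Grothendieck's existence theorem it lifts to
$\Hom(\Omega_{\cZ/\CC[[t]]},\cO_\cZ)$. This is a free $\CC[[t]]$-module of
rank $h^0(T_Y)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{multiple}
If $r\ge3$ and $Z$ has a smoothing, then $r\le n-3$ and $\Sigma$ is reduced.
In particular $0\notin\Sigma$.
\end{proposition}

\begin{proof}
We have $q^*\Gamma\equiv r\Delta$ and $q^*K_{S^2E}=-\Delta$, so
$\chi(\cO_X)=\chi(\cO_\Gamma)=0$. By \eqref{pinch} also $\chi(\cO')=0$. Hence
$\chi(\cO_Y)=\chi(\cO_Z)=-\deg\cQ$. A surface which is not ruled has
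$\chi(\cO)\ge0$, by Castelnuovo's theorem. Lemma~\ref{ruled} and
Proposition~\ref{defect} now give $r\le n-3$ and $\cO_Z=\cO'$. In other words,
$Z$ is the push-out of $X\supset D\to E$.

Let $H$ be relatively ample on $\cZ$. The line bundle $\omega_X(D)$ is trivial
on $D$ and on the rulings, so it is numerically trivial. By Riemann--Roch on
$X$, the coefficient of $k$ in
\[
\chi(Z,H^k)=\chi(E,H^k)+\chi(X,\beta^*H^k(-D))
\]
is $(1-\frac r2)\deg H|_E\ne0$. So $H.K_Y\neq0$, and $Y$ is not an abelian
surface. As $Y$ is not ruled, $\Aut^0(Y)$ is an abelian variety, and it acts
with finite stabilizers. It follows that $h^0(T_Y)\le1$.

Next we show that every translation $t_a$ of $E$ extends to $Z$. It acts
compatibly on $D=E\times\Sigma$ and on $\Gamma$. Write
$t_a^*L=L\otimes\alpha^2$ with $\alpha\in\Pic^0(E)$, and let
$\sigma:\Gamma\to E$ be the sum map. Since $\sigma q(x,s)=2x+s$, we have
$q^*\sigma^*\alpha\cong p^*\alpha^2$. Hence
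\[
t_a^*(q_*p^*L)\cong q_*p^*L\otimes\sigma^*\alpha
\]
as $q_*\cO_D$-modules. This gives an automorphism of $X$ which restricts to
$t_a\times1$ on $D$, and it descends to the push-out $Z$.

So the identity component of the stabilizer of $E$ in $\Aut(Z)$ maps onto the
group of translations of $E$. The same is then true of its largest anti-affine
subgroup $G$. By Lemma~\ref{fields}, $\dim G\le1$. Thus $G$ is an elliptic
curve, acting on $E$ through an isogeny $\mu:G\to E$.

The blow-up of the ideal $\fa$ of $E$ in $Z$ is $X$, with exceptional divisor
$D$, because $\fa^k=\beta_*\cO_X(-kD)$ for $k\ge1$. So $G$ acts on $D$, and
$\cO_D(-D)$ is $G$-linearized. Being complete and connected, $G$ acts
trivially on $H^0(\cO_D)=H^0(\cO_\Sigma)$. The action is therefore
$\gamma(x,s)=(x+\mu(\gamma),s)$. Restricting the linearization to
$G\times\{0\}\times\Sigma$, we see that $(\mu\times1)^*\cO_D(-D)$ is trivial.
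By \eqref{conormal} this says that $\Sigma$ is a subscheme of the kernel of
the isogeny $\mu^*\circ\varphi_L:E\to\Pic^0(G)$. That kernel is reduced.
\end{proof}

\section{Rigidity and the Hilbert scheme}

In this section $Z$ is transversal and we are in case (a). We construct all
embedded deformations of $Z$ by deforming the fibres of $U\to A$ and keeping
the gluing rule \eqref{iota}. This is in the spirit of Mumford's formal
construction of degenerating curves \cite{Mu}.

The miniversal deformation of the union of the coordinate axes in $\CC^r$ is
known (see \cite{Sc}, where the equations are due to Rim, or
\cite[\S1.1]{Po}). It is given by
\begin{equation}\label{total}
(u_i-a_{ij})(u_j-a_{ji})=c_{ij}\qquad(i\ne j)
\end{equation}
over the base with coordinates $a_{ij}$ and $c_{ij}=c_{ji}$ and equations
\begin{equation}\label{base}
\sum_{j\ne i}a_{ij}=0,\qquad
c_{ij}=(a_{ik}-a_{ij})(a_{jk}-a_{ji})\quad(i,j,k\text{ distinct}).
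\end{equation}
For $r=2$ this is just $u_1u_2=c_{12}$. For $r\ge3$ we can eliminate the
$c_{ij}$, which leaves the linear equations and the quadrics
\begin{equation}\label{quadrics}
(a_{ik}-a_{ij})(a_{jk}-a_{ji})-(a_{il}-a_{ij})(a_{jl}-a_{ji})
\qquad(i,j,k,l\text{ distinct}).
\end{equation}
Locally on $A$ the chart $U$ is a product. So the sheaf $\cT^1$ of local first
order deformations of $U$, or of $Z$, is the sheaf of first order solutions of
\eqref{base} with $a_{ij}\in N_i$ and $c_{ij}\in N_i\otimes N_j$.

Let $R$ be a local Artin $\CC$-algebra. A {\em datum} over $R$ consists of:
\begin{enumerate}
\item[1.] a deformation $\cA\subset\PP^{n-1}_R$ of $A$, and automorphisms
$\tau_i$ of $\cA/R$ lifting $t_{P_i}$, with $\tau_j=\tau_i^{-1}$ whenever
$P_j=-P_i$;
\item[2.] sections $a_{ij}\in H^0(\cN_i)$ and
$c_{ij}=c_{ji}\in H^0(\cN_i\otimes\cN_j)$ which vanish modulo $\fm_R$ and
satisfy \eqref{base}. Here $\cL=\cO_\cA(1)$ and
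$\cN_i=\cL\otimes\tau_i^*\cL^{-1}$.
\end{enumerate}

Once an origin is chosen, $\cA$ is an abelian scheme and the $\tau_i$ are
translations. Polarized abelian varieties are unobstructed, $H^1(L)=0$, and
torsion points lift uniquely. So the first part of a datum is pro-represented
by a power series ring $\Lambda$ in
\[
d=n^2-1+\tfrac12g(g+1)+ge
\]
variables, where $e$ is the number of pairs $\{P,-P\}\subset\Sigma$ with
$2P\neq0$.

For $P_i\in K(L)$ let $\varepsilon_{i1},\dots,\varepsilon_{ig}\in\Lambda$ be
the logarithmic coordinates, in the formal group, of the difference between
$\tau_i$ and the torsion section through $P_i$. They vanish if $2P_i=0$, and
they change sign when $P_i$ is replaced by $-P_i$. Taking one point from each
pair $\{P_i,-P_i\}\subset K(L)$ with $2P_i\ne0$, we obtain part of a regular
system of parameters of $\Lambda$.

\begin{lemma}\label{ring}
The functor of data is pro-represented by the following ring $\Lambda'$.
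\begin{enumerate}
\item[{\rm(i)}] If $r=2$, then $\Lambda'=\Lambda[[c_{12}]]$ for
$P_1+P_2\in K(L)$, and $\Lambda'=\Lambda$ otherwise.
\item[{\rm(ii)}] If $r\ge3$, then $\Lambda'$ is the quotient of
$\Lambda[[a_{ij}:P_i\in K(L),\ j\ne i]]$ by the sums $\sum_{j\neq i}a_{ij}$,
the products $\varepsilon_{i\nu}a_{ij}$, and the quadrics \eqref{quadrics}
with $P_i,P_j\in K(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ be a line bundle on $\cA$ which deforms $N\in\Pic^0(A)$. If $N$ is
non-trivial, then $H^0(\cN)=0$. Suppose that $N$ is trivial, and trivialize
$\cN$ along the origin. There is a finite $R$-module $C$ with
$H^0(\cN\otimes V)=\Hom(C,V)$, functorially in the $R$-module $V$. Evaluation
at the origin corresponds to a map $R\to C$. It is surjective, because
evaluation is injective for $V=\CC$. Thus $C=R/J$, and evaluation identifies
$H^0(\cN)$ with the annihilator of $J$. Moreover $J$ is the smallest ideal
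modulo which there is a section with value $1$, that is, modulo which $\cN$ is
trivial.

Since $K(\cL)$ is \'etale over $R$, for $\cN=\cN_i$ we get
$J=(\varepsilon_{i1},\dots,\varepsilon_{ig})$. Evaluation is compatible with
products, so (ii) follows. For $r=2$ the translation $\tau_1\tau_2$ is
$2$-torsion. Hence $\cN_1\otimes\cN_2$ is trivial as soon as $N_1\otimes N_2$
is, which gives (i).
\end{proof}

A datum determines a deformation of $Z$ as follows. The equations
\eqref{total} define a subscheme $\cU$ of the total space of
$\bigoplus\cN_i$. Locally it is pulled back from the miniversal family, so it
is flat over $\cA$. On the open subscheme of $\cU$ supported on
$U_i\setminus A$, the coordinate $u_i$ is an isomorphism onto the complement
of the zero section in $\cN_i$, since this holds modulo $\fm_R$. Therefore
\[
\iota(x,u_i)=(\tau_i(x),u_i^{-1})
\]
lifts the involution \eqref{iota}. The diagonal and the graph of $\iota$ form
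an \'etale equivalence relation on $\cU$. The quotient $\cZ$ is flat over $R$
with closed fibre $Z$. Being a thickening of $Z$, it is a scheme.

The isomorphisms $u_i:\tau_i^*\cL\to\cL$ make the pull-back of $\cL$ to $\cU$
descend to a line bundle on $\cZ$ which lifts $\cO_Z(1)$. By \eqref{coh} its
sections form a free module of rank $n$, compatible with base change. Over
$\Lambda$, with $a=c=0$, a basis is given by the sections
$h+\sum_iu_i\tau_i^*h$, where $h$ runs through the homogeneous coordinates.
This basis embeds $\cZ$ as the union of the translation scrolls of $\cA$. Lift
it along the surjection $\Lambda'\to\Lambda$. We obtain a morphism $\psi$ from
the functor of data to the functor of deformations of $Z$ in $\PP^{n-1}$.

\begin{theorem}\label{hilb}
{\rm(Local structure)} The morphism $\psi$ is an isomorphism. Thus $\Lambda'$
is the complete local ring of the Hilbert scheme of $\PP^{n-1}$ at $[Z]$.
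\end{theorem}

\begin{proof}
We begin with the tangent spaces. That of the functor of data is
$T_\Lambda\oplus H^0(\cT^1)$, where $T_\Lambda$ is the tangent space of
$\Lambda$. The composition of $d\psi$ with the natural map
$H^0(N_{Z/\PP^{n-1}})\to H^0(\cT^1)$ is the second projection. So we must show
that $T_\Lambda$ maps bijectively onto the space of locally trivial embedded
first order deformations.

Derivations of $\cO_Z$ preserve each local branch. A locally trivial first
order deformation therefore determines canonically deformations $\cA$,
$\mathcal X$ and $\mathcal D$ of $A$, $X$ and $D$, and it is the push-out of
$\mathcal X\supset\mathcal D\to\cA$. The ruling extends to $\mathcal X$,
because $\rho_*\cO_X=\cO_\Gamma$ and $R^1\rho_*\cO_X=0$. The scheme
$\mathcal D$ is \'etale over $\cA$, so $\mathcal D=\cA\times\Sigma$. It is
also an \'etale double cover of the base of the ruling, and the covering
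involution provides the $\tau_i$. Finally, restriction to $\mathcal D$ gives
an isomorphism $\rho_*\cO_{\mathcal X}(1)\cong q_*p^*\cL$. So $\mathcal X$ is
the family of lines joining $x$ and $\tau_i(x)$. This construction is inverse
to $d\psi|_{T_\Lambda}$, and hence $d\psi$ is bijective.

It remains to prove that $\psi$ is smooth. Let $R'\to R$ be a surjection of
local Artin algebras with kernel $\CC\delta$. Take a datum over $R$, and
suppose that the associated subscheme $\cZ$ lifts to $\cZ'$ over $R'$. It is
enough to show that the datum has some lifting. Indeed, as $d\psi$ is
surjective, that lifting can then be adjusted so that it maps to $\cZ'$.

Choose any lifting $(\cA',\tau_i')$ of the first part of the datum. Let
$\cU'\to\cZ'$ be the \'etale lifting of $\cU\to\cZ$. Let $V\subset A$ be an
affine open set on which the $N_i$ are trivial, and indicate restriction to
$V$ by a subscript. Since $\cU'_V$ is affine and $\cA'$ is smooth over $R'$,
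the projection $\cU_V\to\cA_V$ lifts to a morphism $\cU'_V\to\cA'_V$. It is
flat by the fibrewise criterion.

We claim that $(a,c)$ lifts to a solution of \eqref{base} on $\cA'_V$. This is
clear for $r=2$. For $r\ge3$ lift the $a_{ij}$, preserving the linear
equations. The quadrics \eqref{quadrics} then take values in
$\delta\,\cO(V)$. These values do not depend on the lifting, because
$\fm_{R'}\delta=0$. Given $x\in V$, restrict $\cU'_V$ to an $R'$-point of
$\cA'$ through $x$. We get a lifting to $R'$ of the corresponding deformation
of the coordinate axes. By versality the values of the quadrics vanish at $x$.
As $x$ is arbitrary, the claim follows.

The liftings of $(a,c)$ on $V$ form a torsor under $\cT^1(V)$. So do the
isomorphism classes of liftings of the affine scheme $\cU_V$ to $R'$, and the
map between the two sets given by \eqref{total} is equivariant. Hence exactly
one lifting of $(a,c)$ on $V$ gives the class of $\cU'_V$. By uniqueness these
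local liftings agree on overlaps. They define the required datum over $R'$.
\end{proof}

\begin{cor}\label{rigid}
{\rm(Rigidity)} Suppose that $r=2$ and $P_1+P_2\notin K(L)$, or that $r\ge3$
and $\Sigma\cap K(L)=\emptyset$. Then the Hilbert scheme is smooth of
dimension $d$ at $[Z]$, and a neighbourhood of $[Z]$ consists of transversal
unions of translation scrolls.
\end{cor}

\begin{proof}
In these cases $\Lambda'=\Lambda$. So the parameter space of the pairs
$(A,\Sigma)$ is \'etale over the Hilbert scheme at the given point.
\end{proof}

\begin{cor}
The Hilbert scheme is singular at $[Z]$ if and only if $r\ge3$, at least two
points of $\Sigma$ lie in $K(L)$, and $\Sigma$ does not consist of three
points of order $2$.
\end{cor}

\begin{proof}
For $r=2$ the ring $\Lambda'$ is regular. Let $r\ge3$. Once the linear
equations are eliminated, all equations in Lemma~\ref{ring}(ii) have order at
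least two. A non-zero product $\varepsilon_{i\nu}a_{ij}$ occurs exactly when
$\Sigma\cap K(L)$ contains a pair $P\ne-P$. A non-zero quadric
\eqref{quadrics} occurs exactly when $r\ge4$ and $\Sigma\cap K(L)$ has at
least two points.
\end{proof}

\section{Smoothing}

\begin{theorem}\label{main}
{\rm(Smoothing)} Let $A\subset\PP^{n-1}$ be an abelian variety embedded by the
complete linear system of a $3$-very ample line bundle $L$. Let $\Sigma$ be as
in {\rm(a)} or {\rm(b)}, of length $r\ge2$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $Z_\Sigma$ has a smoothing in $\PP^{n-1}$;
\item[{\rm(ii)}] $Z_\Sigma$ has a smoothing;
\item[{\rm(iii)}] either $r=2$ and the sum of $\Sigma$ lies in $K(L)$, or
$r\ge3$, $Z_\Sigma$ is transversal, and $\Sigma$ is a reduced subscheme of
$K(L)$.
\end{enumerate}
For an elliptic curve, $Z_\Sigma$ is transversal if and only if $r\le n-3$.
\end{theorem}

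\begin{proof}
The last statement is part of Proposition~\ref{defect}, and (i) clearly
implies (ii). If $r=2$ and $\Sigma$ is not reduced, then $\Sigma=2[P]$ with
$2P=0$, so (iii) holds automatically. In all other cases (ii) implies (iii) by
Propositions~\ref{multiple}, \ref{transv} and~\ref{torsion}.

Assume (iii), and suppose first that $\Sigma$ is reduced. We keep $A$ and the
translations constant, and we give a solution of \eqref{base} over $\CC[t]$.
For $r=2$ trivialize $N_1\otimes N_2$ and take $c_{12}=t$. For $r\ge3$
trivialize all $N_i$, choose distinct $z_1,\dots,z_r\in\CC$, and put
\[
a_{ij}=\frac{t}{z_j-z_i}-tb_i,\qquad c_{ij}=-\frac{t^2}{(z_i-z_j)^2},
\]
where the constant $b_i$ is determined by $\sum_{j\ne i}a_{ij}=0$. The
rational functions
\[
u_i=\frac t{z-z_i}-tb_i
\]
satisfy \eqref{total}, and setting $z=z_k$ gives \eqref{base}.

Let $\cC\to\mathbb A^1$ be the family of affine curves defined by
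\eqref{total}. Its fibres over $t\neq0$ are smooth. For $r=2$ this is clear.
For $r\ge3$ the coordinate ring of such a fibre is spanned by $1$ and the
powers of the $u_i$. By partial fractions these map to a basis of the
coordinate ring of $\PP^1\setminus\{z_1,\dots,z_r\}$, so the fibre is this
curve.

Applying $\psi$ we obtain a flat family $\cZ\subset\PP^{n-1}_{\CC[[t]]}$ with
closed fibre $Z$. It is smooth along $Z\setminus A$. Its complete local ring
at $x\in A$ is isomorphic, as a $\CC[[t]]$-algebra, to that of $A\times\cC$ at
$(x,0)$. So the Fitting ideal defining the non-smooth locus contains a power
of $t$ near each point of $Z$. By properness the generic fibre is smooth. Thus
$[Z]$ lies in the closure of the locus of smooth subschemes in the Hilbert
scheme, which gives (i).

Finally let $\Sigma=2[P]$. This is a member of the pencil of divisors
$[Q]+[-Q]$, and the corresponding surfaces $X$ are the fibres of a flat
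morphism $W\to E/{\pm1}$. The flat limit of the scrolls $S(E,Q)$ for $Q\to P$
therefore contains $Z_\Sigma$. All these surfaces are transversal, so by
\eqref{pinch} they have the same Hilbert polynomial. Hence the limit equals
$Z_\Sigma$. We have just shown that $S(E,Q)$ satisfies (i) for $2Q\ne0$, and
(i) is a closed condition on the Hilbert scheme.
\end{proof}

\begin{uremark}
For $\Sigma\subset K(L)$ the smooth varieties obtained above can be
identified. Let $G$ be the finite group generated by $\Sigma$. In the chosen
trivializations $\iota$ reads $(x,u_i)\mapsto(x+P_i,\kappa_i/u_i)$ with
constants $\kappa_i$. Glue the formal scheme $A\times\widehat\cC\times G$ by
\[
(x,u_i,\gamma)\mapsto(x+P_i,\kappa_i/u_i,\gamma+P_i).
\]
This gives an \'etale $G$-cover of the formal completion of $\cZ$. The
coordinate $x-\gamma$ splits it as the product of $A$ and a proper formal
curve. The closed fibre of this curve is connected and consists of $r|G|/2$
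lines meeting in $|G|$ rational $r$-fold points. After algebraization, the
generic fibre of $\cZ$ is
\[
(A\times C)/G,\qquad g(C)=1+\tfrac12|G|(r-2),
\]
where $G$ acts on $A$ by translations. For $r\ge3$ it has Kodaira
dimension~$1$.
\end{uremark}

\begin{uremark}
Let $A=E$. If $\Sigma$ consists of two points of order $2$, their sum is the
third such point, which lies in $K(L)$ exactly when $n$ is even. Here $d=n^2$.
Theorems~\ref{hilb} and~\ref{main} thus give back the dichotomy of \cite{CH},
with the dimensions $n^2$ and $n^2+1$. The union of all three smooth scrolls
is smoothable if and only if $n$ is even. For $n\ge6$ it is a smooth point of
the Hilbert scheme, of dimension $n^2$ for $n$ odd and $n^2+3$ for $n$ even.
On the other hand, the union of the four scrolls defined by the points of
order $3$ has $r=8$. It is smoothable exactly for $n=12,15,18,\dots$, although
the torsion condition also holds for $n=6$ and $n=9$.

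We have not treated multiple scrolls for $g\ge2$, nor the local structure of
the Hilbert scheme at non-reduced or non-transversal unions.
\end{uremark}

\end{document}
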